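\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Thmm}{Theorem}
\newtheorem{Propp}[Thmm]{Proposition}
\newtheorem{Corr}[Thmm]{Corollary}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathcal{H}}

\title{Isometric actions of nilpotent groups:\\
linear forms bounded on orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip=16pt

\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Cornulier, Tessera
and Valette on the orbits of a nilpotent group of isometries of a
Hilbert space. It uses only orthogonal projections and the fact that a
non-trivial nilpotent group has a non-trivial centre.

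\medskip

\noindent {\sl Mathematics Subject Classification:} Primary 22D10;
Secondary 20F18, 46C05.\hfill\break
{\sl Key words and Phrases:} Affine isometries, nilpotent groups,
convex hulls of orbits, dense orbits.
\end{abstract}

\section{Introduction}

A group of isometries of an infinite-dimensional Hilbert space can have
unbounded orbits that do not go to infinity in any particular
direction. For instance, let $\Z$ act on $\ell^2_\R(\Z)$, the generator
acting as the shift followed by the translation by $\delta_0$. The orbit
of $0$ is unbounded, since it contains the vectors
$\delta_0+\dots+\delta_n$, and yet every coordinate is bounded by $1$
on it.

Cornulier, Tessera and Valette showed that, translations aside, such
behaviour is the rule for nilpotent groups. Following them, call a
convex set \textit{locally bounded} when it meets every
finite-dimensional subspace in a bounded set. The purpose of this note
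is to give, in \S\ref{Sec:forms}, a simpler proof of their main result.

\begin{Thmm}[{\cite[Theorem 1]{CTV}}]\label{main}
Let $\mathcal{O}$ be an orbit of an isometric action of a nilpotent
topological group $G$ on a Hilbert space $\HH$, and let $\pi$ be the
linear part of the action. Then $\mathcal{O}\subset T\times U$, where
\begin{itemize}
\item $T$ is a closed subspace of $\HH$ consisting of $\pi$-invariant
vectors, and
\item $U$ is a closed, convex, locally bounded subset of $T^\bot$.
\end{itemize}
\end{Thmm}

We take for $T$ the space of all invariant vectors, and show that, as
in the example above, there are always enough bounded coordinates.

\begin{Propp}\textnormal{(see Proposition \ref{Prop:dense})}
For this choice of $T$, the vectors $\xi\in T^\bot$ such that the linear
form $\langle\cdot,\xi\rangle$ is bounded on $\mathcal{O}$ are dense in
$T^\bot$.
\end{Propp}

The argument has two steps. A central isometry moves all points of an
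orbit by the same distance, and this produces one such vector $\xi\neq
0$. If these vectors were not dense, the first step would produce
another one in their orthogonal complement. The topology of $G$ plays
no role, and $\HH$ need not be separable.

The application made in \cite{CTV} to a question of Navas also follows
quickly, with no structure theory of locally compact abelian groups.

\begin{Corr}\textnormal{(\cite[Corollary 2]{CTV}; see Corollary
\ref{Cor:nodense})}
If a compactly generated, nilpotent-by-compact locally compact group
acts continuously and isometrically on a Hilbert space with a dense
orbit, then the space is finite-dimensional.
\end{Corr}

Let us compare with earlier work. The proof in \cite{CTV} first uses
direct integrals of irreducible representations, and the ascending
central series, to show that a ``strongly cohomological'' unitary
representation of a second countable, locally compact nilpotent group
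is trivial. It transfers this to orthogonal representations, applies it
to the span of the directions of half-lines in the convex hull of an
orbit, and reaches general groups through countable subgroups. Our proof
bypasses these steps, and does not reprove the cohomological statement.

Bekka, Pillon and Valette \cite[\S3.2 and \S4]{BPV} later proved an
affine Schur lemma by means of the spectral theorem. They deduced that an
isometric action of a nilpotent group with no proper closed invariant
affine subspace is an action by translations. This is the closest
earlier result, and Lemma \ref{Lem:one} below is a weak form of it. The
point of this note is that the weak form needs no spectral theory, and
suffices for the whole of Theorem~\ref{main}. For the special case of
coarsely dense orbits of finitely generated nilpotent groups, a
geometric argument, which also uses projected actions, is outlined in
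the exercises of Navas' book \cite{Nav}.

The two computations in Lemma \ref{Lem:one} are classical. The bound
given by a central element goes back to Guichardet \cite[Chapitre III,
Proposition 3.1]{Guich}, and the invariance of the vector of a central
translation is used by Shalom \cite[proof of Theorem 3.1]{Sha}. They
appear in \cite{CTV} in the proofs of Lemma 3.2 and Corollary 3.6. None
of the results just quoted is assumed below.

\section{Linear forms bounded on orbits}\label{Sec:forms}

Hilbert spaces are real; a complex one is regarded as real by taking the
real part of its inner product. We write an isometric action $\alpha$ of
a group $G$ on $\HH$ as $\alpha(g)x=\pi(g)x+b(g)$, where $\pi$ is an
orthogonal representation and $b(gh)=\pi(g)b(h)+b(g)$.

\begin{Def}
Let $B(\alpha)$ be the linear subspace of those $\xi\in\HH$ for which
the function $g\mapsto\langle b(g),\xi\rangle$ is bounded on $G$.
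\end{Def}

Since $\|\alpha(g)x-b(g)\|=\|x\|$, it amounts to the same to ask that
$\langle\cdot,\xi\rangle$ be bounded on some orbit, or on every orbit.
The subspace $B(\alpha)$ is $\pi$-invariant, because
$$\langle b(g),\pi(h)\xi\rangle=\langle b(h^{-1}g),\xi\rangle-\langle
b(h^{-1}),\xi\rangle.$$

If $W$ is a closed $\pi$-invariant subspace, the orthogonal projection
$P_W$ commutes with $\pi$. So $\alpha_W(g)w=\pi(g)w+P_Wb(g)$ defines an
isometric action on $W$. For $\xi\in W$ we have $\langle
P_Wb(g),\xi\rangle=\langle b(g),\xi\rangle$, whence
$B(\alpha_W)=B(\alpha)\cap W$.

\begin{Lem}\label{Lem:one}
Suppose that $G$ is nilpotent, that $\HH\neq 0$, and that $\pi$ has no
nonzero invariant vector. Then $B(\alpha)\neq 0$.
\end{Lem}

\begin{proof}
The group $\alpha(G)$ is nilpotent and non-trivial, so its centre
contains an isometry $x\mapsto Ax+c$ other than the identity. Evaluating
at $0$ its commutation with $\alpha(g)$, we get
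$$(A-1)b(g)=\pi(g)c-c\qquad\text{for all }g\in G.$$
If $A=1$, then $c$ is invariant, so $c=0$ and the isometry is the
identity. Hence $A\neq 1$, and we can choose $\eta\in\HH$ with
$\xi=(A-1)^*\eta\neq 0$. For all $g\in G$,
$$|\langle b(g),\xi\rangle|=|\langle\pi(g)c-c,\eta\rangle|\le
2\|c\|\,\|\eta\|,$$
so that $\xi\in B(\alpha)$.
\end{proof}

\begin{Prop}\label{Prop:dense}
Suppose that $G$ is nilpotent, and let $T$ be the closed subspace of all
$\pi$-invariant vectors. Then $V=B(\alpha)\cap T^\bot$ is dense in
$T^\bot$.
\end{Prop}

\begin{proof}
The subspace $W=V^\bot\cap T^\bot$ is closed and $\pi$-invariant, and
contains no nonzero invariant vector. Moreover
$B(\alpha_W)=B(\alpha)\cap W=V\cap V^\bot=0$. Lemma \ref{Lem:one},
applied to $\alpha_W$, forces $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Keep $T$ and $V$ as above, and let $U$ be the closed convex hull of
$P_{T^\bot}(\mathcal{O})$, so that $\mathcal{O}\subset T\times U$. For
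$\xi\in V$, the form $\langle\cdot,\xi\rangle$ is bounded on
$\mathcal{O}$ and vanishes on $T$, so it is bounded on $U$.

Let $F$ be a finite-dimensional subspace of $T^\bot$. By Proposition
\ref{Prop:dense}, $P_F(V)$ is a dense subspace of $F$, hence is all of
$F$. Choose $\xi_1,\dots,\xi_d\in V$ projecting to an orthonormal basis
of $F$. Then $\|x\|^2=\sum_i\langle x,\xi_i\rangle^2$ for $x\in F$, so
$U\cap F$ is bounded.
\end{proof}

\begin{Rem}
1) Nilpotency was used only to know that every non-trivial quotient of
the abstract group $G$ has a non-trivial centre. Thus the same proof
gives Theorem \ref{main} for all hypercentral groups.

2) The theorem does not extend to virtually nilpotent groups. For the
usual action of the infinite dihedral group on $\R$, there is no nonzero
invariant vector, and every orbit has convex hull $\R$.
\end{Rem}

\section{Non-existence of dense orbits}

As in \cite{CTV}, an orbit is called \textit{enveloping} when its convex
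hull is dense in $\HH$. Dense orbits are enveloping.

\begin{Cor}\label{Cor:nodense}
Let $G$ be a compactly generated, locally compact group, with a closed
normal nilpotent subgroup $N$ such that $G/N$ is compact. If a
continuous isometric action $\alpha$ of $G$ on $\HH$ has an enveloping
orbit, then $\HH$ is finite-dimensional.
\end{Cor}

\begin{proof}
We first pass to a finitely generated subgroup, by a standard covering
argument. Choose a relatively compact open set $\Omega\subset G$ which
contains a symmetric generating set and satisfies $G=N\Omega$, and let
$S$ be its closure. The compact set $S^2$ is covered by the open sets
$n\Omega$, $n\in N$, so $S^2\subset ES$ for some finite $E\subset N$. By
induction $S^{k+1}\subset E^kS$ for all $k\ge 1$. Hence $G=\Gamma S$,
where $\Gamma$ is the nilpotent group generated by $E$.

A continuous linear form which is bounded on an enveloping orbit is
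bounded on $\HH$, so $B(\alpha)=0$. For $\gamma\in\Gamma$ and $s\in S$
we have $\|b(\gamma s)-b(\gamma)\|=\|b(s)\|$, which is bounded since $S$
is compact. Therefore $B(\alpha|_\Gamma)=B(\alpha)=0$.

By Proposition \ref{Prop:dense}, applied to $\Gamma$, every vector is
$\pi(\Gamma)$-invariant. So $b|_\Gamma$ is a homomorphism, and
$b(\Gamma)$ lies in the span of the finite set $b(E)$. It follows that
$b(E)^\bot\subset B(\alpha|_\Gamma)=0$, which means that $b(E)$ spans
$\HH$.
\end{proof}

\begin{thebibliography}{CTV}

\bibitem[BPV]{BPV} Bachir {\sc Bekka}, Thibault {\sc Pillon}, Alain
{\sc Valette}.
\newblock {\em Irreducible affine isometric actions on Hilbert spaces}.
\newblock M\"unster J. Math. {\bf 9}, 1--34, 2016. arXiv:1411.2267.

\bibitem[CTV]{CTV} Yves {\sc de Cornulier}, Romain {\sc Tessera}, Alain
{\sc Valette}.
\newblock {\em Isometric group actions on Hilbert spaces: structure of
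orbits}.
\newblock Canad. J. Math. {\bf 60}(5), 1001--1009, 2008.
arXiv:math/0604051.

\bibitem[Gu]{Guich} Alain {\sc Guichardet}.
\newblock {\em Cohomologie des groupes topologiques et des alg\`ebres de
Lie}.
\newblock C\'edic-Nathan, Paris, 1980.

\bibitem[Na]{Nav} Andr\'es {\sc Navas}.
\newblock {\em Groups of Circle Diffeomorphisms}.
\newblock Chicago Lectures in Mathematics, University of Chicago Press,
2011. arXiv:math/0607481.

\bibitem[Sh]{Sha} Yehuda {\sc Shalom}.
\newblock {\em Rigidity of commensurators and irreducible lattices}.
\newblock Invent. Math. {\bf 141}, 1--54, 2000.

\end{thebibliography}

\end{document}
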